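\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Exponentially Long-Lived Metastable States in a Chain of Weakly Interacting Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact dynamics of a half-filled chain of spinless fermions with hoppings $J_1$, $J_2$ and a weak interaction $\Delta$. Approximate equations of motion for this model show glass-like relaxation at low energies when $J_2<J_1/2$. We prove that in this whole range, at low temperature $T$, the chain has non-thermal states in which every local observable is frozen for a time of at least $\exp[c(J_1-2J_2)/T]$. This Arrhenius bound includes all orders in the interaction, is uniform in the system size, and holds for $|\Delta|$ up to order $T/\ln^5(J_1/T)$. Equilibrium current correlations have a plateau that is also exponentially long. For $J_2>J_1/2$ the metastable states still exist and live for at least $\exp(c\sqrt{J_1/T})$. The states are constructed by continuing a lattice translation of the thermal operator to an imaginary number of sites.
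\end{abstract}

\maketitle

A non-integrable quantum chain is expected to thermalize, but this expectation says nothing about how long one has to wait. For weakly interacting fermions the natural estimate is the kinetic time, the inverse square of the coupling. Nessi and Iucci~\cite{nessi} found far slower relaxation in a half-filled chain with nearest and next-to-nearest neighbor hoppings $J_1$ and $J_2$. Solving second-order equations of motion numerically, they saw metastable states whose lifetime grows by orders of magnitude when the energy is low and $J_2<J_1/2$. Such a calculation cannot tell whether the effect survives the neglected higher orders, and it does not give the law by which the lifetime grows.

Related chains have been studied with similar equations~\cite{bertini} and with the Boltzmann equation~\cite{furst,biebl}. A mechanism for slow relaxation is also known. Rosch and Andrei~\cite{rosch} argued, using a perturbative memory matrix, that a one dimensional metal has a pseudomomentum which only thermally activated processes can change. Biebl and Kehrein~\cite{biebl} found this mode numerically in the collision operator of a Hubbard chain. Proofs, however, exist only in other regimes. The general theorems on exponentially long prethermalization need an integer spectrum or a gap~\cite{abanin,yin}. The closest rigorous result is due to Lucas~\cite{lucas}, who proved that momentum relaxes non-perturbatively slowly for lattice fermions at low density, in any dimension. There the small parameter is the size of the Fermi sea, and half filling is out of reach.

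In this work we prove an Arrhenius lower bound on the lifetime for the exact dynamics of the model of Ref.~\cite{nessi}, in the full range $J_2<J_1/2$. We construct states that differ macroscopically from equilibrium and control all their local observables, uniformly in the system size. To our knowledge this is the first bound of this kind for a non-integrable chain with a large Fermi sea. We also show that metastability does not end at $J_2=J_1/2$, so that it does not require closeness to the XXZ point $J_2=0$.

The Hamiltonian on a ring of $L\geq5$ sites is
\begin{gather}
H=H_0+\Delta V=\sum_k\xi(k)\hat n_k+\Delta\sum_j n_jn_{j+1},\\
\xi(k)=-2J_1\cos k-2J_2\cos2k-\mu ,
\end{gather}
with $k\in2\pi\mathbb Z/L$. We set $J_1=1$, take $J_2\geq0$ and write $\beta=1/T$. We assume that there are Fermi points and that their velocities do not vanish. At half filling this excludes only $J_2=1/2$. The positive constants $c$, $C$ and $T_0$ depend only on $(J_2,\mu)$, locally uniformly, and $c$, $C$ may change from line to line.

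Choose an integer $q\geq1$ and a sign, and define the pseudomomentum $\theta(k)\in(-\pi,\pi]$ by $e^{i\theta(k)}=\pm e^{iqk}$. The operator $S=\exp[i\sum_k\theta(k)\hat n_k]$ is a translation by $q$ sites, possibly times the fermion parity. It commutes with $H$, although its exponent does not. The results are expressed through
\begin{equation}\label{M}
M=\inf_{k\in\mathbb R}\frac{1+\beta|\xi(k)|}{|\theta(k)|},\quad
\varepsilon=\beta|\Delta|\ln^5\beta+e^{-c_0M},
\end{equation}
where $c_0=10^{-5}$. The number $M$ measures the energy, in units of $T$, needed to carry a unit of pseudomomentum. We write $O(t)=e^{iHt}Oe^{-iHt}$ and $n(k,t)=\langle\hat n_k(t)\rangle$.

\textbf{Theorem 1.} \emph{Let $T\leq T_0$, $|\Delta|\leq cT/\ln^5\beta$ and $M\geq\beta^{1/4}$. For every $L$ there are translation invariant density matrices $\rho_\lambda$, $-c_0M\leq\lambda\leq c_0M$, with $\rho_0$ the Gibbs state of $H$, such that in the state $\rho_\lambda$}
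\begin{equation}\label{nk}
\Big|n(k,0)-\frac1{1+e^{\beta\xi(k)-\lambda\theta(k)}}\Big|\leq C\varepsilon
\end{equation}
\emph{for all $k$, and}
\begin{equation}\label{frozen}
|\langle O(t)\rangle-\langle O\rangle|\leq R\,\|O\|\,|\Delta|\,(1+t^2)\,e^{-c_0M}
\end{equation}
\emph{for all $t$ and every parity-even observable $O$ acting on $R$ sites.}

All proofs are in the Supplementary Material. By Eq.~\eqref{frozen}, local observables change by an exponentially small amount up to the time $t_*=e^{c_0M/3}$. At half filling a suitable choice of $\theta$ gives
\begin{equation}\label{cases}
M\geq\begin{cases}\dfrac{2(1-2J_2)}{\pi T},&J_2<1/2,\\[2mm] c/\sqrt T,&J_2>1/2.\end{cases}
\end{equation}
The first line is the Arrhenius bound. Its activation energy closes linearly at the threshold observed in Ref.~\cite{nessi}. At the lowest temperature allowed by the theorem it gives $\ln t_*\geq c/[|\Delta|\ln^5(1/|\Delta|)]$, which is beyond every power of the kinetic time. Above the threshold, $M\geq c/T$ still holds for a dense set of values of $J_2$. At any other filling $M\geq cT^{-1/3}$, and $M\geq cT^{-1/2}$ if there are only two Fermi points.

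These states are not thermal. For $J_2<1/2$ we use $e^{i\theta}=-e^{2ik}$, so that $\theta\simeq\pm\xi$ near $k=\pm\pi/2$. Equation~\eqref{nk} then describes right and left movers with inverse temperatures $\beta\mp\lambda$, which can differ by a fixed fraction. The replica test of Ref.~\cite{nessi} makes this precise for any $\theta$. Take $\rho_\lambda$ with $\lambda=c_0M$ and its mirror image. The two states have exactly the same energy and density, and yet for large $L$
\begin{equation}\label{replica}
d_{12}^2(t)=\frac1L\sum_k[n_1(k,t)-n_2(k,t)]^2\geq cT
\end{equation}
for all $0\leq t\leq t_*$. The factor $T$ is the width of the thermal window around the Fermi points.

The slow relaxation also appears in two-time correlations. For $\hat A=\sum_kA(k)\hat n_k$ let $C_A(t)=L^{-1}[\langle\hat A(t)\hat A\rangle-\langle\hat A\rangle^2]$ in the Gibbs state, and let
\begin{equation}
\bar C_A(t)=\frac1{t^2}\int_0^t\!\!\int_0^tC_A(t_1-t_2)\,dt_1dt_2 .
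\end{equation}
With $f=1/(1+e^{\beta\xi})$, put $(A,B)=L^{-1}\sum_kf(1-f)AB$.

\textbf{Theorem 2.} \emph{Under the hypotheses of Theorem 1, for real $A$ with $|A(k)|\leq1$ and $0<t\leq e^{c_0M}$,}
\begin{equation}\label{mazur}
\bar C_A(t)\geq\frac{\max\{0,|(A,\theta)|-C\varepsilon/M\}^2}{(\theta,\theta)+C\varepsilon/M^2}.
\end{equation}

Up to the error terms, this is the bound that Mazur's inequality~\cite{mazur} would give if the pseudomomentum were conserved. The current $\hat J$ of Ref.~\cite{nessi} has $A=\sin k$. At half filling, for $0<J_2<1/2$, $|\Delta|\leq T^4$ and $L\to\infty$, we obtain
\begin{equation}\label{plateau}
\bar C_J(t)\geq\Big[\frac{2\pi}3J_2^2-o(1)\Big]T^3\qquad(T\to0)
\end{equation}
for an Arrhenius time. The free gas has $C_J(0)$ of order $T$, so this is a lower plateau than the one seen at short times in Ref.~\cite{nessi}.

The idea of the proof is simple. The operator $e^{-\beta H/2}S^n$ commutes with $H$ for every integer $n$. A state in motion would correspond to imaginary $n$, as is familiar from shifted and energy-twisted boundary conditions~\cite{giusti,nakai}. On a lattice this continuation is not defined, and our task is to build it. We write the operator as the exponential of an extensive Grassmann polynomial and show that the exponent varies with $n$ only on the scale $M$. It can therefore be interpolated to a complex disc with radius of order $M$. The failure of the interpolation to commute with $H$ is a bounded analytic function with a number of zeros of order $M$, and so it is exponentially small. A variance inequality turns this into Eq.~\eqref{frozen}.

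The second line of Eq.~\eqref{cases} suggests a new reading of the jump in Ref.~\cite{nessi}. The zero temperature initial state used there is the Fermi sea $|k|<\pi/2$. It is the ground state of $H_0$ for $J_2\leq1/2$, whereas for $J_2>1/2$ it has the excess energy density
\begin{equation}\label{excess}
e=\frac{(2J_2-1)^2}{2\pi J_2}.
\end{equation}
Long-lived states exist on both sides of the threshold, but above it this initial state is no longer cold.

We close with the limits of these results. They are lower bounds on lifetimes, and the constants are not optimized, so they give no numbers for the coupling $\Delta=0.2$ of Ref.~\cite{nessi}. The states $\rho_\lambda$ contain correlations induced by the interaction, and we do not prove that a quench from an uncorrelated state settles into one of them. The regime $T\ll|\Delta|$ remains open, as does the law $\exp(cT^{-2/3})$ predicted for typical incommensurate fillings~\cite{rosch}.

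\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\large\bf Supplementary Material to: Exponentially Long-Lived Metastable States in a Chain of Weakly Interacting Fermions}
\end{center}

This supplement proves the statements of the main text. We first expand the shifted thermal operator and continue it in the shift. We then prove the two theorems, and finally evaluate them at half filling. Two published tools are used without proof, the tree formula for fermionic truncated expectations and the Lieb--Robinson bound. Both are stated where they are needed.

Throughout,
\begin{equation}
\ell=\ln\beta,\qquad b=\beta/2,\qquad\varrho=M/100,\qquad\nu=\varrho/200=5c_0M,\qquad m=\lfloor\nu\rfloor .
\end{equation}
Since $M\geq\beta^{1/4}$, a small $T_0$ makes $m$ large and makes $e^{c_0M}$ exceed any fixed power of $\beta$. We shall use
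\begin{equation}\label{elem}
\int_{-\pi}^{\pi}dk\,e^{-d|\xi(k)|/2}\leq C/d\quad(d>0),\qquad qM\leq C\beta .
\end{equation}
The first bound holds because the zeros of $\xi$ are simple. For the second, $|\theta|=\pi$ at some point within $\pi/q$ of a Fermi point, so that $\pi M\leq1+C\beta/q$.

\section{Grassmann representation and tree bound}

Let $\gamma_\alpha$ run over the $2L$ operators $\sqrt2c_x$, $\sqrt2c_x^\dagger$, with $\gamma_{\bar\alpha}=\gamma_\alpha^\dagger$. Their antisymmetrized products form an orthonormal basis for the scalar product $\langle X',X\rangle=2^{-L}\Tr X'^\dagger X$. As in Ref.~\cite{bravyi}, we identify these products with the monomials $\eta_I$ in Grassmann generators $\eta_\alpha$, also written $\eta_x$, $\bar\eta_x$. Products and exponentials of polynomials are taken in the Grassmann algebra, and $\circ$ denotes their product as operators. Then
\begin{equation}\label{mult}
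\gamma_\alpha\circ X=(\eta_\alpha+\partial_{\bar\alpha})X,\qquad
X\circ\gamma_\alpha=(-1)^{\deg X}(\eta_\alpha-\partial_{\bar\alpha})X .
\end{equation}
Multiplication by $\eta_\alpha$ and the derivative $\partial_\alpha$ are mutually adjoint and have norm one.

For $U=\sum_Iu_I\eta_I$ and $h\geq1$ define the norm $|U|_h=\sum_Ih^{|I|}|u_I|$ and the norm per site $N_h(U)=|U|_h/L$. The first is submultiplicative, and it bounds the operator norm of multiplication by $U$. If $U$ is translation invariant, averaging over the translates of $\alpha$ gives
\begin{equation}\label{deriv}
|\partial_\alpha U|_h\leq N_{2h}(U),\qquad\sum_{I\ni\alpha}|I|\,|u_I|\leq N_4(U).
\end{equation}

\textbf{Lemma 1.} \emph{Let $\E$ be a translation invariant Gaussian expectation for finitely many species of Grassmann fields $\psi$, $\bar\psi$ on the ring. Suppose that its covariance $\Gamma=\E\,\psi\bar\psi$ has $\sum_x|\Gamma(x)|\leq\Lambda$ for each pair of species. Suppose also that $|\det[(u_i\cdot u_j')\,\E\,\psi_i\bar\psi_j]_{i,j\leq n}|\leq\delta^{2n}$, with $\delta\geq1$, for all choices of fields and of unit vectors $u_i$, $u_j'$. Then the truncated expectation of even, translation invariant polynomials $V_i$ obeys, as a polynomial in the external fields $\phi$,}
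\begin{equation}\label{treebound}
N_h\big(\E^T[V_1(\psi+\phi);\dots;V_p(\psi+\phi)]\big)\leq p!\,\Lambda^{p-1}\prod_iN_{h+6\delta}(V_i).
\end{equation}

\emph{Proof.} This is the standard consequence of the tree formula~\cite{tree}. That formula writes the truncated expectation of $p$ monomials as a signed sum over the ways of joining them into a tree by $p-1$ contractions. Each term is the product of these contractions times the average, in a probability measure, of the determinant of the contractions of the remaining fields. In the determinant, an entry linking monomials $i$ and $j$ is multiplied by a scalar product $u_i\cdot u_j$ of unit vectors.

Replace each monomial of $V_i$ by the average of its $L$ translates, and choose which $n_i$ of its fields are integrated. For $p\geq2$, Cayley's formula bounds the number of trees by $(\sum n_i)^{p-2}\prod n_i\leq p!\prod n_ie^{n_i}\leq p!\prod6^{n_i}$. The determinant is at most $\prod\delta^{n_i}$. The sum of the tree lines over all translates is at most $L\Lambda^{p-1}$. Each field thus carries the weight $h$ or $6\delta$, which gives Eq.~\eqref{treebound}. For $p=1$ only the determinant bound is needed. $\square$

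To estimate $\Lambda$, call a continuous periodic function $F(k)$ \emph{regular} if $|F|\leq C$, $\int|F'|\leq C$ and $F$ has Lipschitz constant at most $C\beta$. Its Fourier coefficients are at most $C/(1+|x|)$. By the Cauchy--Schwarz inequality, those with $|x|>\beta^2$ sum to at most $C\beta^{-1}\|F'\|_{L^2}\leq C$. Hence
\begin{equation}\label{wiener}
\sum_x|\hat F(x)|\leq C\ell .
\end{equation}
The same bound holds on every ring, where the coefficients are the periodization of $\hat F$.

\section{Expansion of the shifted thermal operator}

The term of order $p$ in the Dyson series of $e^{-bH}$ has vertices at times $0=\tau_0<\tau_1<\dots<\tau_p<\tau_{p+1}=b$. They define gaps $d_i=\tau_{i+1}-\tau_i$, $0\leq i\leq p$. We insert a shift $S^{z_i}$ in gap $i$ and extend the resulting contractions to complex $z_i$.

Let $\varphi$ equal $1$ on $[-\pi/2,\pi/2]$, vanish outside $[-3\pi/2,3\pi/2]$ and be linear in between. Its translates by $2\pi$ sum to one. Define
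\begin{equation}
w_z(k)=\sum_{l\in\mathbb Z}\varphi(\theta+2\pi l)\,e^{iz(\theta+2\pi l)} .
\end{equation}
This is entire in $z$ and continuous in $k$. It equals $e^{iz\theta}$ if $z$ is an integer or if $|\theta|\leq\pi/2$. All nonzero terms have $|\theta+2\pi l|\leq3|\theta|$, so
\begin{equation}\label{wz}
|w_z-1|\leq e^{3|z\theta|}-1,\qquad|\partial_kw_z|\leq Cq(1+|z|)e^{3|z\theta|}.
\end{equation}

From now on the upper sign refers to $\xi(k)\geq0$ and the lower sign to $\xi(k)<0$. Let $a_k=c_k$ in the first case and $a_k=c_k^\dagger$ in the second, and put
\begin{equation}
U_i=e^{-d_i|\xi|}w_{\pm z_i},\qquad U_{ij}=\prod_{j\leq l<i}U_l,\qquad Y=U_{p+1,0}.
\end{equation}
For integer $z_i$, the factor $U_i$ is the weight that $e^{-d_iH_0}S^{z_i}$ gives to an excitation $a_k^\dagger$. The time ordered contraction under the trace is therefore
\begin{equation}\label{cov}
\langle a_k(\tau_i)a_k^\dagger(\tau_j)\rangle=\chi_{ij}U_{ij}-\frac{U_{i0}\,U_{p+1,j}}{1+Y}.
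\end{equation}
Here $\chi_{ij}$ is $1$ if $a_k$ stands to the left of $a_k^\dagger$ and $0$ otherwise. Each vertex is ordered as $c^\dagger c^\dagger cc$. For two operators of an antisymmetrized product at time $b$, $\chi=1/2$. For complex $z$ we take Eq.~\eqref{cov} as the definition of a Gaussian expectation.

Put $r_i=\varrho d_i/b$, so that $\sum_ir_i=\varrho$. Call a gap \emph{long} if $r_i\geq2$. Call $z$ \emph{admissible} if $|z_i|\leq r_i$ in the long gaps and $z_i=0$ in the others. The definition of $M$ gives $3r_i|\theta|\leq0.03\,(d_i/b)(1+2b|\xi|)$. In a long gap $q(1+r_i)\leq Cd_i$ by Eq.~\eqref{elem}. For admissible $z$, Eq.~\eqref{wz} then yields
\begin{equation}\label{Ubound}
|U_i|\leq e^{0.03d_i/b-0.94d_i|\xi|},\qquad|\partial_kU_i|\leq Cd_i\,e^{0.03d_i/b-0.94d_i|\xi|},
\end{equation}
and, with $y=b|\xi|$,
\begin{equation}\label{Ybound}
|Y-e^{-y}|\leq e^{-y}\big(e^{0.03(1+2y)}-1\big)\leq1/20 .
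\end{equation}
In particular $|1+Y|\geq0.95$. We now check that Lemma 1 applies with $\Lambda=C\ell$ and $\delta=8$, uniformly in $p$, in the times and in admissible $z$.

On each side of a Fermi point, a contraction of $c_k$ with $c_k^\dagger$ that involves a vertex is, up to a sign, $(1+Y)^{-1}$ times the product of the $U_l$ along an arc of the time circle. If the arc has length $d$, this product is bounded and its derivative is at most $Cd\,e^{-d|\xi|/2}$. The same holds for $Y$, with $d=b$. Near a Fermi point $|\theta|\leq\pi/2$, and both expressions are the contraction for the weights $e^{-d_i\xi+iz_i\theta}$ of the occupied mode, so they join continuously. By Eq.~\eqref{elem} the contraction is regular, and Eq.~\eqref{wiener} gives $\Lambda=C\ell$.

For the determinant bound (compare Ref.~\cite{pedra}) split the covariance into four pieces, according to the sign of $\xi$ and the two terms of Eq.~\eqref{cov}. The unit vectors are absorbed by tensoring them with the one-particle vectors. An $n\times n$ determinant of the first term is a vacuum expectation of $2n$ creation and annihilation operators of norm at most one, separated by the second quantizations of the $U_l$. At most $n$ excitations are present in any gap, so by Eq.~\eqref{Ubound} it is at most $e^{0.03n}$. The second term is a scalar product of two vectors of norm less than $2$, and Gram's inequality applies. Each piece thus has $\delta\leq2$. The constants $\delta$ add when covariances are added, by the Laplace expansion and $\sum_j\binom nj^2\delta_1^{2j}\delta_2^{2n-2j}\leq(\delta_1+\delta_2)^{2n}$. This gives $\delta=8$.

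Now let $0\leq n\leq\varrho$ be an integer and $X=e^{-bH}S^n$. The coefficient of $\eta_I$ in $X$ is $\langle\eta_I,X\rangle$. Hence $X/\langle1,X\rangle$ is the generating function of the expectations $\Tr(OX)/\Tr X$ of antisymmetrized products $O$, with the $\eta$ acting as sources at time $b$. Completing the square in the sources extracts the free result. It also shifts each field $\psi_i$ at time $\tau_i$ by its contraction $\phi_i$ with the source term. This $\phi_i$ is linear in $\eta$, with $|\phi_i|_{13}\leq13\sqrt2\Lambda$. The linked cluster theorem gives, as a power series in $\Delta$,
\begin{equation}\label{Wn}
e^{-bH}S^n\propto\exp\sum_{p\geq0}\Delta^pW_n^{(p)},\qquad
W_n^{(p)}=(-1)^p\int_{0<\tau_1<\dots<\tau_p<b}d^p\tau\;E(n,0,\dots,0)\quad(p\geq1).
\end{equation}
Here $E(z)$ is $\E^T[V(\psi_1+\phi_1);\dots;V(\psi_p+\phi_p)]$, computed with Eq.~\eqref{cov}, with its $\eta$-independent term removed. It is even and translation invariant. Since $N_h(V)=h^4$, Lemma 1 with $h=13\sqrt2\Lambda$ shows that
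\begin{equation}\label{Ebound}
N_{13}(E(z))\leq B_p:=p!\,\ell^{-1}(C\ell^5)^p\qquad\text{for admissible }z,
\end{equation}
and $E$ is holomorphic in the $z_i$ of the long gaps.

At order zero there is one gap, and $W_n^{(0)}$ is the value at $s=n$ of
\begin{equation}\label{W0}
W^{(0)}(s)=-\sum_kg(k,s)\,\bar\eta_k\eta_k,\qquad g=\pm\frac{1-Y}{1+Y},\qquad Y=e^{-b|\xi|}w_{\pm s}.
\end{equation}
For $|s|\leq\varrho$ the function $g$ is regular, so $N_{13}(W^{(0)}(s))\leq C\ell$. Finally, $z=0$ is always admissible. For $n=0$ the series~\eqref{Wn} therefore converges when $\beta|\Delta|\ell^5$ is small, and by analytic continuation in $\Delta$ it represents $e^{-bH}$ there.

\section{Continuation to complex shifts}

The following estimate is the central step. It says that $W_n^{(p)}$ behaves like a function of $n$ that is analytic in a disc with radius of order $M$. Let $\nabla W_n=W_{n+1}-W_n$.

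\textbf{Lemma 2.} \emph{For $1\leq p\leq m$ and $0\leq j\leq m$,}
\begin{equation}\label{diff}
N_{13}\big(\nabla^jW_0^{(p)}\big)\leq\ell^{-1}(C\beta\ell^5)^p\,j!\,(8/\varrho)^j .
\end{equation}

\emph{Proof.} Fix the times. For integer $z$, moving one unit of shift from gap $i-1$ to gap $i$ leaves $Y$ unchanged and conjugates the operators of vertex $i$ by $S$. Up to a sign, this translates both $\psi_i$ and $\phi_i$ by $q$ sites, which leaves $V$ unchanged. Hence at integer points $E(z)$ depends only on $\sum_iz_i$. For any nonnegative integers $j_i$ with sum $j$, it follows that
\begin{equation}\label{spread}
\nabla^jE(n,0,\dots,0)\big|_{n=0}=\prod_i\nabla_{z_i}^{j_i}E(z)\big|_{z=0}.
\end{equation}
We choose the $j_i$ depending on the times, using only long gaps.

The other gaps contribute at most $2(p+1)\leq\varrho/2$ to $\sum r_i$, so the long gaps contribute at least $\varrho/2$. Among the numbers $l/r_i$, with $l=1,2,\dots$ and $i$ long, select the $j$ smallest. Let $j_i$ count those that belong to gap $i$. At least $\sum\lfloor r_i/2\rfloor\geq\varrho/8\geq j$ of the numbers are at most $1/2$, so $j_i\leq r_i/2$. This choice minimizes $\prod j_i!\,r_i^{-j_i}$, which is the product of the selected numbers. The multinomial expansion of $(\sum_{\rm long}r_i)^j/j!$ has at most $2^{j+p}$ terms, and its largest term is the inverse of that minimum. Thus
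\begin{equation}
\prod_ij_i!\,r_i^{-j_i}\leq2^{j+p}\,j!\,(2/\varrho)^j .
\end{equation}
The right side of Eq.~\eqref{spread} is an average of $\prod\partial_{z_i}^{j_i}E$ over the box $0\leq z_i\leq j_i$. Cauchy's estimate with radii $r_i/2$ bounds it by $B_p2^j\prod j_i!\,r_i^{-j_i}\leq2^pB_p\,j!\,(8/\varrho)^j$. The time integral contributes $b^p/p!$. $\square$

For $1\leq p\leq m$ let $W^{(p)}(s)=\sum_{j=0}^m\binom sj\nabla^jW_0^{(p)}$ be the Newton polynomial, which equals $W_n^{(p)}$ at $s=n=0,\dots,m$. For $p>m$ let $W^{(p)}(s)=W_0^{(p)}$. Define
\begin{equation}\label{state}
W(s)=\sum_{p\geq0}\Delta^pW^{(p)}(s),\qquad X(s)=e^{W(s)},\qquad
\rho_\lambda=\frac{X\circ X^\dagger}{\Tr\,X\circ X^\dagger}\bigg|_{s=-i\lambda/2}.
\end{equation}
For $|s|\leq8\nu$ and $j\leq m$ we have $|\binom sj|\leq(9\nu)^j/j!$, and $9\nu\cdot8/\varrho<1/2$. By Lemma 2 and Eq.~\eqref{Ebound}, $W$ is therefore holomorphic for $|s|\leq8\nu$ and complex $|\Delta|\leq\Delta_0:=1/(C\beta\ell^5)$, with
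\begin{equation}\label{Wbound}
N_{13}(W^{(0)})\leq C\ell,\qquad N_{13}(W^{\rm int})\leq C\beta|\Delta|\ell^4,\qquad W^{\rm int}:=W-W^{(0)} .
\end{equation}
Each $\rho_\lambda$ is a translation invariant density matrix. Since $X(0)\propto e^{-bH}$, the state $\rho_0$ is the Gibbs state.

Let $\cL X=H\circ X-X\circ H$, and define the even, translation invariant polynomial $\cF(s)$ by $\cL X(s)=\cF(s)X(s)$.

\textbf{Lemma 3.} \emph{For $|s|\leq\nu$ and $|\Delta|\leq\Delta_0/e$,}
\begin{equation}\label{Fbound}
N_2(\cF(s))\leq C\beta\ell^9|\Delta|\,e^{-\nu}.
\end{equation}

\emph{Proof.} By Eq.~\eqref{mult}, $\cL$ is a sum of at most $CL$ products of at most four operators $\eta_\alpha$, $\partial_\alpha$, with bounded coefficients. We obtain $\cF=e^{-W}\cL e^W$ by replacing each $\partial_\alpha$ with $\partial_\alpha+(\partial_\alpha W)$ and acting on $1$. The derivative $\partial_\alpha$ does not increase $|\cdot|_2$. Equation~\eqref{deriv} then gives $N_2(\cF)\leq C[2+N_4(W)]^4\leq C\ell^4$ for $|s|\leq8\nu$ and $|\Delta|\leq\Delta_0$. The Taylor coefficients in $\cF=\sum_p\Delta^p\cF_p(s)$ thus obey $N_2(\cF_p)\leq C\ell^4\Delta_0^{-p}$.

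We have $\cF_0=0$, because the operator $e^{W^{(0)}(s)}$ is a function of the $\hat n_k$. For $n=0,\dots,m$, the polynomial $W(n)$ agrees through order $\Delta^m$ with the exponent of $e^{-bH}S^n$, which commutes with $H$. Hence $\cF_p(n)=0$ for $p\leq m$. Apply the maximum principle to $\cF_p(s)/\prod_{n=0}^m(s-n)$ on the disc $|s|\leq8\nu$. For $|s|\leq\nu$ this improves the bound on $\cF_p$ by the factor $(2/7)^{m+1}\leq e^{-\nu}$. The terms with $p>m$ sum to at most $C\ell^4(|\Delta|/\Delta_0)e^{-m}$. Adding the two contributions gives Eq.~\eqref{Fbound}. $\square$

\section{Evolution of local observables}

From now on $\Delta$ is real, $|s|\leq\nu$, and the constants in Theorem 1 are chosen so that $\varepsilon$ is small. The polynomial $\cF$ is small per site but extensive. To obtain bounds uniform in $L$ we need a variance inequality. Let $X=X(s)$, let $\Phi^\perp$ be the component of a vector $\Phi$ orthogonal to $X$, and put
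\begin{equation}
G_\alpha=\partial_\alpha W,\qquad D_\alpha=e^W\partial_\alpha e^{-W}=\partial_\alpha-G_\alpha .
\end{equation}

\textbf{Lemma 4.} \emph{For every linear map $B$ of the Grassmann algebra, $\|(BX)^\perp\|^2\leq2\|X\|^2\sum_\alpha\|[D_\alpha,B]\|^2$.}

The proof is a fermionic version of the convexity argument of Ref.~\cite{helffer}. Other gapped parent Hamiltonians for weakly interacting fermionic Gibbs states appear in Ref.~\cite{parent}.

\emph{Proof.} The kernel of $K=\sum_\alpha D_\alpha^\dagger D_\alpha$ is spanned by $X$. The $D_\alpha$ anticommute, so
\begin{equation}
K^2=\sum_{\alpha,\alpha'}D_\alpha^\dagger\{D_\alpha,D_{\alpha'}^\dagger\}D_{\alpha'}+\sum_{\alpha,\alpha'}(D_{\alpha'}D_\alpha)^\dagger D_{\alpha'}D_\alpha,\qquad
\{D_\alpha,D_{\alpha'}^\dagger\}=\delta_{\alpha\alpha'}+\{G_\alpha,G_{\alpha'}^\dagger\}.
\end{equation}
Insert $W=W^{(0)}+W^{\rm int}$ in the last anticommutator. Since $\partial_\alpha W^{(0)}$ is linear in $\eta$, the term with two factors $W^{(0)}$ is a positive semidefinite matrix of numbers. For the other terms, note that an odd monomial in $\eta$ and an odd monomial in $\partial$ anticommute unless they share an index. For even, translation invariant $U$ and $U'$, Eq.~\eqref{deriv} therefore gives
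\begin{equation}
\sum_{\alpha'}\|\{\partial_\alpha U,(\partial_{\alpha'}U')^\dagger\}\|\leq2N_4(U)N_4(U').
\end{equation}
By Eq.~\eqref{Wbound}, these terms form a Hermitian matrix of operators whose row sums of norms are at most $C\varepsilon\leq1/2$. Its norm is then at most $1/2$. Hence $K^2\geq K/2$, and $K\geq1/2$ on the complement of $X$. Finally, $D_\alpha BX=[D_\alpha,B]X$. $\square$

We use Lemma 4 in two ways. If $B$ is multiplication by an even, translation invariant polynomial $U$, then $[D_\alpha,B]$ is multiplication by $\partial_\alpha U$. Thus
\begin{equation}\label{var1}
\|(UX)^\perp\|\leq2\sqrt L\,N_2(U)\,\|X\|.
\end{equation}
Next let $B=\hat O\,\circ$, with $\hat O$ an even operator, and put $\kappa=\max_\alpha\|[\gamma_\alpha,\hat O]\|$. By Eq.~\eqref{mult}, $B$ commutes with $\eta_\alpha-\partial_{\bar\alpha}$, so its commutators with $\eta_\alpha$ and $\partial_\alpha$ have norm at most $\kappa/2$. The Leibniz rule and Eq.~\eqref{deriv} give $\|[D_\alpha,B]\|\leq\kappa[1+N_4(W)]$. Thus
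\begin{equation}\label{var2}
\|(\hat O\circ X)^\perp\|\leq C\sqrt L\,\ell\,\kappa\,\|X\|.
\end{equation}

We can now prove Eq.~\eqref{frozen}. The Lieb--Robinson bound for lattice fermions~\cite{nsy} states that, for even $O$ and $\gamma_\alpha$ at site $x$,
\begin{equation}
\|[\gamma_\alpha,O(t)]\|\leq C\|O\|\sum_{y\in\mathrm{supp}\,O}\min\{1,e^{C|t|-|x-y|}\}.
\end{equation}
The sum $\hat O(t)$ of the $L$ translates of $O(t)$ therefore has $\kappa\leq CR\|O\|(1+|t|)$. With $B=\hat O(t)\,\circ$ we have $L\langle O(t)\rangle=\langle X,BX\rangle/\|X\|^2$ and $\dot B=i[\cL,B]$. Both $\cL$ and $B$ are self-adjoint, so the components along $X$ cancel in the expectation of the commutator. Using $\cL X=\cF X$ and Eqs.~\eqref{Fbound}, \eqref{var1} and \eqref{var2},
\begin{equation}
\Big|\frac d{dt}\langle O(t)\rangle\Big|\leq\frac{2\,\|(\cF X)^\perp\|\,\|(BX)^\perp\|}{L\,\|X\|^2}\leq C\beta\ell^{10}e^{-\nu}\,|\Delta|\,R\,\|O\|\,(1+|t|).
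\end{equation}
The size $L$ has dropped out. Integrating over $t$ and recalling that $\nu=5c_0M$ gives Eq.~\eqref{frozen}.

\section{Momentum distribution and two-time correlations}

For $|s|,|s'|\leq\nu$ define the analytic quantities
\begin{equation}
Z(s,s')=\langle X(\bar s'),X(s)\rangle,\qquad n_k(s,s')=\langle X(\bar s'),\hat n_k\circ X(s)\rangle/Z(s,s').
\end{equation}
The scalar product is itself a Gaussian expectation over two copies of the generators, $\langle X',X\rangle=\E[X'^\dagger(\eta')X(\eta)]$. Its only nonzero contractions are $\E\,\bar\eta'_x\eta_x=\E\,\eta'_x\bar\eta_x=1$.

We absorb the two factors $e^{W^{(0)}}$ into this expectation. Let $Y$ and $g$ be as in Eq.~\eqref{W0}, and let $Y'$ and $g'$ be the same functions with $s$ replaced by $-s'$. The normalization becomes
\begin{equation}
Z^{(0)}=\prod_k(1+gg')=\prod_k\frac{2(1+YY')}{(1+Y)(1+Y')}.
\end{equation}
The new covariance at momentum $k$ is a $2\times2$ matrix. Up to signs, it has $g'$ and $g$ on the diagonal and $1$ off the diagonal, all divided by $1+gg'$. By Eq.~\eqref{Ybound}, both $g$ and $g'$ lie within $0.11$ of $\tanh(b\xi/2)$, so $|1+gg'|\geq3/4$. The entries are therefore regular and the matrix has norm less than $4$. By Gram's inequality, Lemma 1 applies with $\delta=2$ and $\Lambda=C\ell$.

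The remaining interaction is the sum of the two copies of $W^{\rm int}$. By Eq.~\eqref{Wbound}, the product of its norm $N_{13}$ with $\Lambda$ is at most $C\varepsilon$. We may thus sum Eq.~\eqref{treebound}, divided by $p!$, with $h=1$. This shows that $Z\neq0$ and that the effective interaction has $N_1\leq C\varepsilon$. Its constant term is $\ln(Z/Z^{(0)})$. Its quadratic term is the amputated two-point function, whose Fourier transform is consequently at most $C\varepsilon$. All two-point functions of $\eta$ and $\eta'$ at momentum $k$ are therefore within $C\varepsilon$ of their free values.

By Eq.~\eqref{mult}, $\hat n_k\,\circ$ is quadratic in the generators and derivatives at momentum $k$. Moved to the left, the derivatives act on $X(\bar s')$ as multiplications. Hence $n_k(s,s')$ is a constant plus a fixed linear combination of these two-point functions. Its free value is $YY'/(1+YY')$ for $\xi\geq0$ and $1/(1+YY')$ for $\xi<0$. For $|\theta|\leq\pi/2$ we have $YY'=e^{-\beta|\xi|\pm i(s-s')\theta}$. For $|\theta|>\pi/2$ we have $\beta|\xi|\geq M$, and both sides of this equality are $O(e^{-M/2})=O(\varepsilon)$. We conclude that
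\begin{align}
n_k(s,s')&=\frac1{1+e^{\beta\xi-i(s-s')\theta}}+O(\varepsilon),\label{nss}\\
\ln Z(s,s')&=\sum_k\ln\big(1+e^{-\beta|\xi|\pm i(s-s')\theta}\big)+\zeta_1(s)+\zeta_2(s')+O(L\varepsilon),\label{Zss}
\end{align}
where $\zeta_1$ and $\zeta_2$ each depend on one variable. Setting $s=-i\lambda/2$ and $s'=\bar s$ in Eq.~\eqref{nss} gives Eq.~\eqref{nk}. This completes the proof of Theorem 1.

For Theorem 2, rescale the family $X(s)$ by a constant so that $X=X(0)$ has norm one. Put $\Psi=(\partial_sX(s)|_{s=0})^\perp$ and $\Phi=(\hat A\circ X)^\perp$. Cauchy's estimate with radius $\nu$, applied to Eqs.~\eqref{nss} and \eqref{Zss}, gives
\begin{equation}\label{overlap}
\frac{\|\Psi\|^2}L=\frac{\partial_s\partial_{s'}\ln Z|_0}L=(\theta,\theta)+O(\varepsilon/M^2),\qquad
\frac{\langle\Phi,\Psi\rangle}L=\frac1L\sum_kA(k)\,\partial_sn_k|_0=i(A,\theta)+O(\varepsilon/M).
\end{equation}
Since $\cL X=0$, we have $\cF(0)=0$ and $\cL\Psi=\cF'(0)X$, and this vector is orthogonal to $X$. Equations~\eqref{Fbound} and \eqref{var1} give $\|\cL\Psi\|\leq C\sqrt L\,\beta\ell^9|\Delta|e^{-\nu}/\nu$. Equation~\eqref{var2} gives $\|\Phi\|\leq C\sqrt L\,\ell$, because $\|[c_x,\hat A]\|\leq1$.

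Now $C_A(t)=L^{-1}\langle e^{i\cL t}\Phi,\Phi\rangle$. Hence $\bar C_A(t)=\|\bar\Phi\|^2/L$, where $\bar\Phi=t^{-1}\int_0^te^{i\cL t'}\Phi\,dt'$. As in Mazur's argument,
\begin{equation}
\|\bar\Phi\|\,\|\Psi\|\geq|\langle\bar\Phi,\Psi\rangle|\geq|\langle\Phi,\Psi\rangle|-t\,\|\Phi\|\,\|\cL\Psi\| .
\end{equation}
For $t\leq e^{c_0M}$ the last term is at most $CLe^{-c_0M}/M\leq CL\varepsilon/M$. Together with Eq.~\eqref{overlap}, this proves Theorem 2.

\section{Relaxation timescales and filling}

\emph{Fermi points.} Write $\xi=-2\cos k\,(1+2J_2\cos k)+2J_2-\mu$, and let $\mu_*$ be the chemical potential of the half-filled free ground state. For $J_2<1/2$ we have $\mu_*=2J_2$, and the Fermi points are $\pm\pi/2$. For $J_2>1/2$ we have $\mu_*=1/(2J_2)$. The sea then consists of $|k|<k_a$ and $|k|>k_a+\pi/2$, where $k_a\in(\pi/4,\pi/2)$ solves
\begin{equation}\label{ka}
\sin k_a-\cos k_a=1/(2J_2).
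\end{equation}
All these zeros are simple. The hopping energy density of the second sea is $-[2J_2+1/(2J_2)]/\pi$, and that of the sea $|k|<\pi/2$ is $-2/\pi$. The difference is Eq.~\eqref{excess}.

\emph{Chemical potential.} We next locate half filling in the interacting Gibbs state, for large $L$. Apply Lemma 1 with $h=1$ to the Dyson series with period $\beta$ and no shift. The amputated two-point kernel, summed in absolute value over one position and integrated over both times, is at most $C\beta|\Delta|$. By time translation invariance, it is at most $C|\Delta|$ when one time is held fixed. Attach the two free propagators, bounding one by $1$ and the time integral of the other by $\min\{\beta,1/|\xi|\}$. This gives
\begin{equation}
|\langle\hat n_k\rangle-f(k)|\leq C|\Delta|\min\{\beta,1/|\xi(k)|\}.
\end{equation}
The density thus differs from the free density $n_0$ by $O(|\Delta|\ell)$. At $\mu_*$ we have $n_0=1/2+O(T^2)$, and $\partial_\mu n_0\geq c$ nearby. Half filling therefore occurs at $\mu=\mu_*+O(T^2+|\Delta|\ell)$. In particular $|\mu-\mu_*|\leq T$.

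\emph{Values of $M$.} For $J_2<1/2$ take $e^{i\theta}=-e^{2ik}$. Then $|\cos k|=|\sin(\theta/2)|\geq|\theta|/\pi$, and
\begin{equation}
1+\beta|\xi|\geq2\beta(1-2J_2)|\cos k|\geq\frac2\pi\,\beta(1-2J_2)\,|\theta| .
\end{equation}
This is the first line of Eq.~\eqref{cases}. In general, put $\vartheta=qT+\max|\theta(k_F)|$, where the maximum is over the Fermi points. Using the Fermi point nearest to $k$, we find $|\theta(k)|\leq|\theta(k_F)|+q|k-k_F|\leq C\vartheta(1+\beta|\xi|)$. Hence
\begin{equation}\label{Mtheta}
M\geq c/\vartheta .
\end{equation}
For $J_2>1/2$ at half filling, Dirichlet's theorem gives an integer $1\leq r\leq\sqrt\beta$ such that $4rk_a$ is within $C\sqrt T$ of $2\pi\mathbb Z$. Take $e^{i\theta}=e^{4irk}$. The shift of $\mu$ moves the Fermi points by $O(T)$, so $\vartheta\leq C\sqrt T$. This is the second line of Eq.~\eqref{cases}. If $k_a/\pi$ is rational, a fixed $q$ gives $\vartheta\leq CT$. By Eq.~\eqref{ka}, this happens for a dense set of $J_2>1/2$. At other fillings the same use of Dirichlet's theorem gives $\vartheta\leq CT^{1/2}$ for one pair of Fermi points. For two pairs, simultaneous approximation with $q\leq\beta^{2/3}$ gives $\vartheta\leq CT^{1/3}$.

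\emph{Replica distance.} Choose a Fermi point with the largest $|\theta(k_F)|$, and consider the window $T\leq|k-k_F|\leq2T$ on a side where $|\theta|$ increases. There $\beta|\xi|\leq C$, the sign of $\theta$ is fixed, and $\vartheta\leq|\theta|\leq C/M$. For $\lambda=c_0M$, Eq.~\eqref{Mtheta} gives $c\leq\lambda|\theta|\leq C$. Since $\theta$ is odd and $\varepsilon$ is small, Eq.~\eqref{nk} shows that $n(k,0)-n(-k,0)$ has a fixed sign and modulus at least $c$ in the window.

Let $A$ be the tent function of height one on this window. The moduli of its Fourier coefficients sum to one. Equation~\eqref{frozen}, applied to the real and imaginary parts of the operators $c_0^\dagger c_x$, shows that $L^{-1}\sum_kA(k)[n(k,t)-n(-k,t)]$ changes by at most $Ce^{-c_0M/3}$ for $t\leq t_*$. For large $L$ its modulus therefore stays above $cT$. Since $L^{-1}\sum_kA^2\leq CT$, the Cauchy--Schwarz inequality gives Eq.~\eqref{replica}.

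\emph{Current plateau.} Let $0<J_2<1/2$ and $|\Delta|\leq T^4$, at half filling and with $L\to\infty$. Then $\varepsilon/M=o(T^3)$. Linearizing $\xi$ at $\pm\pi/2$ gives
\begin{equation}
(\theta,\theta)=\frac\pi6T^3+o(T^3),\qquad(\sin\theta,\theta)=\frac\pi6T^3+o(T^3).
\end{equation}
Next use $f(1-f)\xi'=-T\partial_kf$ and integrate by parts. The function $\theta$ has slope $2$ and jumps by $-2\pi$ at $k=0$ and $k=\pi$, so
\begin{equation}
(\xi',\theta)=T\,[2n_0-f(0)-f(\pi)]=o(T^3).
\end{equation}
An identity of this type appears in Ref.~\cite{rosch}. Since $\xi'=2\sin k-4J_2\sin\theta$, we get $(\sin k,\theta)=\frac\pi3J_2T^3+o(T^3)$. Inserting these values in Eq.~\eqref{mazur} gives Eq.~\eqref{plateau}.

\end{document}
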